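\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathbf{D}^-}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the mobile sampling theorem]{A short proof of the
sharp surface density condition for mobile sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the sharp sufficient condition for mobile sampling of Jaye,
Mitkovski and Vempati from a weighted inequality that follows directly from
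Plancherel's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$, $d\geq2$, be compact, convex and origin symmetric. The
mobile sampling problem asks which $(d-1)$-dimensional sets $\Gamma$ have the
property that the $L^p$ norm of any function with spectrum in $K$ is controlled
by the $L^p$ norm of its restriction to $\Gamma$.

The problem was posed by Unnikrishnan and Vetterli \cite{UV}, and precise
answers are known for families such as parallel lines, circles and spirals
\cite{GRUV,JNR,RUZ}. For a general set one looks for a criterion, like that of
Beurling and Kahane on the line \cite{Beu,Kah}, in terms of the lower surface
density
\[
\D(\Gamma)=\liminf_{r\to\infty}\inf_{x\in\R^d}
\frac{\Haus^{d-1}(\Gamma\cap B(x,r))}{\omega_dr^d}.
\]
Jaye and Mitkovski \cite{JM} found such a criterion, which compares
$\D(\Gamma)$ with the mean width $\W(K)$. Jaye, Mitkovski and Vempati
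\cite{JMV} then obtained the optimal constant. The purpose of this note is to
give a short, self-contained proof of their theorem. The terminology is
explained in Section \ref{notation}.

\begin{thm}[\cite{JMV}]\label{main}
Let $A_d=\frac d2\frac{\omega_d}{\omega_{d-1}}$, and let $\Gamma$ be a
$\varphi$-regular set with
\[
\D(\Gamma)>\varphi(0)\,A_d\,\W(K).
\]
Then there is $C>0$ such that, for all $1\leq p\leq\infty$ and
$f\in\PW_p(K)$,
\[
\Bigl(\int_{\R^d}|f|^p\,dx\Bigr)^{1/p}\leq
C\Bigl(\int_\Gamma|f|^p\,d\Haus^{d-1}\Bigr)^{1/p},
\]
with suprema in place of integrals when $p=\infty$.
\end{thm}

The proof below applies unchanged to any $\varphi$-regular measure in place of
$\Haus^{d-1}|_\Gamma$.

The constant $A_d$ is known to be optimal for cubes \cite{JM}, and for balls
and planar bodies invariant under a quarter turn \cite{JMV}. As a complement,
we observe that the examples of \cite{JMV} adapt to every zonoid, that is,
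every Hausdorff limit of sums of segments $\sum_{n=1}^N[-z_n,z_n]$. Cubes,
balls and all origin symmetric planar convex bodies are zonoids
\cite[Section 3.5]{Sch}.

\begin{thm}\label{sharp}
Let $K$ be a zonoid with non-empty interior, and let $\delta>0$. Then some
$f\in\PW_\infty(K)$ with $f(0)=\|f\|_\infty=1$ vanishes on a $\varphi$-regular
set $\Gamma$ with $\varphi(0)=1$ and $\D(\Gamma)>A_d\W(K)-\delta$.
\end{thm}

The proof of Theorem \ref{main} in \cite{JMV}, which relies on \cite{JM},
bounds the density of the zero set of a bandlimited function. It uses Jensen's
formula with an averaging argument, the Crofton formula for rectifiable sets,
and a Ronkin-type bound for $\int\log(1/|f|)$ obtained from a Remez inequality.
A compactness argument for functions and measures then converts this bound into
a sampling inequality. We need none of these steps. Instead we prove one
weighted $L^2$ inequality (Proposition \ref{key}) and apply it to one explicit
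weight, built from the Poisson integral of $\Haus^{d-1}|_\Gamma$.

The idea of inserting a regularized potential of the sampling set into a
weighted $L^2$ inequality comes from the work of Berndtsson and Ortega-Cerd\`a
\cite{BO} on Fock spaces, which was extended to complex hypersurfaces in
\cite{OSV}. Our contribution is a real-variable version of that method, in
which $\sqrt{-\Delta}$ replaces the Laplacian and which yields exactly the
constant $A_d$. Proposition \ref{key} is proved by the classical device of
multiplying by an outer function. The passage from one exponent to all others
is a variant of the standard localization used in \cite[Section 3.4]{JM}; see
also \cite{OU}.

\section{Notation}\label{notation}

We write $\omega_k$ for the volume of the unit ball of $\R^k$, and normalize
the Hausdorff measure $\Haus^{d-1}$ to agree with Lebesgue measure on
hyperplanes. Norms $\|\cdot\|_p$ refer to Lebesgue measure on $\R^d$, and
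$\wh f(\xi)=\int f(x)e^{-2\pi i\ip x\xi}dx$.

The space $\PW_p(K)$ consists of the $f\in L^p(\R^d)$ whose spectrum, the
support of the distribution $\wh f$, lies in $K$. If $\eta$ is a Schwartz
function with $\wh\eta=1$ near $K$, then $f=f*\eta$ for every such $f$. In
particular, $f$ is smooth and bounded.

Let $\varphi:[0,1)\to[0,\infty)$ be continuous at $0$. A Borel measure $\mu$ is
\emph{$\varphi$-regular} if
\[
\mu(B(x,r))\leq\varphi(r)\,\omega_{d-1}r^{d-1}
\qquad(x\in\R^d,\ 0<r<1),
\]
and its lower density is
$\D(\mu)=\liminf_{r\to\infty}\inf_x\mu(B(x,r))/(\omega_dr^d)$. A closed set
$\Gamma$ is $\varphi$-regular if the measure $\Haus^{d-1}|_\Gamma$ is.

Let $\sigma$ be the uniform probability measure on $\Sph^{d-1}$, and put
$h_K(\theta)=\max_{\xi\in K}\ip\xi\theta$. The mean width of $K$ is
$\W(K)=2\int h_K\,d\sigma$. The sphere has area $d\omega_d$, and each
hemisphere projects onto a $(d-1)$-dimensional unit ball, so
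\begin{equation}\label{Ad}
\int_{\Sph^{d-1}}|\ip\xi\theta|\,d\sigma(\theta)
=\frac{2\omega_{d-1}}{d\omega_d}|\xi|=\frac{|\xi|}{A_d}.
\end{equation}

The Poisson kernel $P_t(x)=c_d\,t\,(t^2+|x|^2)^{-(d+1)/2}$, $t>0$, has Fourier
transform $e^{-2\pi t|\xi|}$ \cite[Chapter I]{SW}. Hence
\begin{equation}\label{masses}
\int_{\R^d}P_t(x)\,dx=1,\qquad
\int_{\R^{d-1}}P_t(x',0)\,dx'=\int_\R e^{-2\pi t|\tau|}d\tau=\frac1{\pi t}.
\end{equation}
Every Schwartz function is bounded in modulus by a multiple of $P_1$. Finally,
$\Lambda=\sqrt{-\Delta}$ is the Fourier multiplier with symbol $2\pi|\xi|$.

\section{The proof of Theorem \ref{main}}

The theorem rests on the following inequality.

\begin{prop}\label{key}
Let $v\in L^1(\R^d)$ be real-valued, with $(1+|\xi|)\wh v\in L^1(\R^d)$. Then,
for every $f\in\PW_2(K)$,
\[
\int_{\R^d}\bigl(\Lambda v+\pi A_d\W(K)\bigr)|f|^2e^{2v}\,dx\geq0.
\]
\end{prop}

We first deduce the theorem, and prove the proposition at the end of the
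section. Let $\mu$ be a $\varphi$-regular measure with
\begin{equation}\label{hyp}
\D(\mu)>\varphi(0)A_d\W(K).
\end{equation}
We shall show that $\|f\|_p\leq C\|f\|_{L^p(\mu)}$ on $\PW_p(K)$. Theorem
\ref{main} is the case $\mu=\Haus^{d-1}|_\Gamma$. Constants $C$ may change from
line to line and may depend on $K$ and $\mu$, but not on $f$, on $p$, or on the
parameter $s$ introduced below.

\subsection{The Poisson integral of $\mu$}

Regularity and density are used only through the next lemma.

\begin{lem}\label{poisson}
If $a>\varphi(0)$ and $0<b<\D(\mu)$, then there is $M>0$ such that
\[
b-\frac M{\pi t}\leq P_t*\mu(x)\leq\frac a{\pi t}+M
\qquad(x\in\R^d,\ t>0).
\]
\end{lem}

\begin{proof}
For $M$ large enough, and all $x\in\R^d$ and $r>0$,
\begin{equation}\label{balls}
b\,\omega_dr^d-M\omega_{d-1}r^{d-1}\leq\mu(B(x,r))
\leq a\,\omega_{d-1}r^{d-1}+M\omega_dr^d.
\end{equation}
Indeed, the lower bound holds for large $r$ because $b<\D(\mu)$, and for the
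remaining $r$ because its left side is negative. The upper bound holds for $r$
up to some $r_0\in(0,1)$ because $\varphi\leq a$ near $0$. It holds for $r>r_0$
because $B(x,r)$ is then covered by $C(r/r_0)^d$ balls of radius $r_0$.

Since $P_t$ is radially decreasing, we can write
$P_t=\int_0^\infty\mathbf 1_{B(0,r)}k_t(r)\,dr$ with $k_t\geq0$. Then
$P_t*\mu(x)=\int_0^\infty\mu(B(x,r))k_t(r)\,dr$, while \eqref{masses} says that
\[
\int_0^\infty\omega_dr^dk_t(r)\,dr=1,\qquad
\int_0^\infty\omega_{d-1}r^{d-1}k_t(r)\,dr=\frac1{\pi t}.
\]
It remains to integrate \eqref{balls} against $k_t$.
\end{proof}

In particular, $P_1*\mu$ is bounded. This gives the familiar
Plancherel--P\'olya inequality
\begin{equation}\label{PP}
\int|g|^2d\mu\leq C\|g\|_2^2\qquad(g\in\PW_2(K)),
\end{equation}
since $|g|^2=|g*\eta|^2\leq C\,|g|^2*P_1$ by the Cauchy--Schwarz inequality.

\subsection{The case $p=2$}

By \eqref{hyp}, after multiplying $\mu$ and $\varphi$ by a suitable positive
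constant we may assume that
\[
\varphi(0)<\pi\qquad\text{and}\qquad\D(\mu)>\pi A_d\W(K).
\]
Lemma \ref{poisson} then provides $\gamma\in(0,1)$, $\delta>0$ and $M,R>1$ such
that
\begin{equation}\label{two}
P_t*\mu\leq\frac\gamma t+M\quad(t>0),\qquad
P_R*\mu\geq\pi A_d\W(K)+\delta.
\end{equation}

Fix a smooth $\psi\geq0$, supported in $B(0,1)$, with integral $1$. For
$0<s<1$ put $\psi_s=s^{-d}\psi(\cdot/s)$ and
\[
\rho=\psi_s*\mu,\qquad v=\int_0^RP_t*\rho\,dt.
\]
Being an average of translates of $\mu$, the function $\rho$ also satisfies
\eqref{two}. Moreover $\psi_s\leq CP_s$, so $\rho\leq C/s$ and hence
$P_t*\rho\leq C/s$. Using this bound for $t<s$ and \eqref{two} for $t>s$, we
get
\begin{equation}\label{vbound}
0\leq v\leq\gamma\log(1/s)+C.
\end{equation}

Let $f\in\PW_2(K)$. We claim that
\begin{equation}\label{applied}
\int_{\R^d}\bigl(\rho-P_R*\rho+\pi A_d\W(K)\bigr)|f|^2e^{2v}\,dx\geq0.
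\end{equation}
Define $\rho_n$ and $v_n$ in the same way as $\rho$ and $v$, but from the
measure $\mu|_{B(0,n)}$. Then $\rho_n$ is smooth and compactly supported,
$v_n\in L^1$, and
\[
\wh{v_n}(\xi)=\frac{1-e^{-2\pi R|\xi|}}{2\pi|\xi|}\,\wh{\rho_n}(\xi).
\]
So Proposition \ref{key} applies to $v_n$, and
$\Lambda v_n=\rho_n-P_R*\rho_n$. As $n\to\infty$, the non-negative functions
$\rho_n$, $P_R*\rho_n$ and $v_n$ increase to the bounded functions $\rho$,
$P_R*\rho$ and $v$. The claim follows by dominated convergence.

Combining \eqref{applied}, the lower bound in \eqref{two} for $\rho$, and
\eqref{vbound}, we obtain
\begin{equation}\label{thick}
\delta\|f\|_2^2\leq\delta\int|f|^2e^{2v}\,dx\leq\int|f|^2e^{2v}\rho\,dx
\leq Cs^{-2\gamma}\int|f|^2\rho\,dx.
\end{equation}
To return from $\rho$ to $\mu$, note that for $|y|<s$ the function
$g=f(\cdot+y)-f$ lies in $\PW_2(K)$, and $\|g\|_2\leq Cs\|f\|_2$ by
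Plancherel's theorem. Hence \eqref{PP} gives
\begin{align*}
\int|f|^2\rho\,dx&=\int\psi_s(y)\int|f(x+y)|^2\,d\mu(x)\,dy\\
&\leq2\int|f|^2d\mu+Cs^2\|f\|_2^2.
\end{align*}
Inserting this in \eqref{thick} yields
\[
\|f\|_2^2\leq Cs^{-2\gamma}\int|f|^2d\mu+Cs^{2-2\gamma}\|f\|_2^2.
\]
Since $\gamma<1$, we can fix $s$ with $Cs^{2-2\gamma}\leq1/2$ and absorb the
last term. This proves the case $p=2$.

\subsection{The other exponents}

Choose $\kappa>0$ so small that \eqref{hyp} still holds for
$K'=K+\overline{B(0,\kappa)}$, whose mean width is $\W(K)+2\kappa$. For
$g\in\PW_2(K')$, Fourier inversion and the case $p=2$ give
\[
\|g\|_\infty^2\leq C\|g\|_2^2\leq C\int|g|^2d\mu
\leq C\|g\|_\infty\int|g|\,d\mu,
\]
so that $\|g\|_\infty\leq C\int|g|\,d\mu$.

Fix a Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $B(0,\kappa)$.
If $f\in\PW_p(K)$ and $x\in\R^d$, then $g(y)=f(y)\chi(x-y)$ belongs to
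$\PW_2(K')$ and $g(x)=f(x)$. Therefore
\[
|f(x)|\leq C\int|f(y)|\,P_1(x-y)\,d\mu(y).
\]
As $P_1*\mu$ is bounded, this settles the case $p=\infty$. For $p<\infty$,
H\"older's inequality turns it into
\[
|f(x)|^p\leq C^p\int|f(y)|^pP_1(x-y)\,d\mu(y),
\]
and integrating in $x$ gives $\|f\|_p\leq C\|f\|_{L^p(\mu)}$. Only Proposition
\ref{key} is left to prove.

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\theta\in\Sph^{d-1}$ and put
\[
V(x)=2\int_{\ip\xi\theta>0}\wh v(\xi)e^{2\pi i\ip x\xi}\,d\xi.
\]
This is a bounded $C^1$ function with bounded gradient. Since $v$ is real,
$\overline V$ is given by the same integral over $\{\ip\xi\theta<0\}$. Hence
$\Re V=v$ and
\[
\Im\partial_\theta V(x)=\Lambda_\theta v(x)
:=\int_{\R^d}2\pi|\ip\xi\theta|\,\wh v(\xi)e^{2\pi i\ip x\xi}\,d\xi.
\]

Let $g=fe^V$, so that $g,\partial_\theta g\in L^2$ and $|g|^2=|f|^2e^{2v}$. The
spectrum of $f$ lies in the half-space $H=\{\xi:\ip\xi\theta\geq-h_K(\theta)\}$.
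Multiplication by $V$ preserves this property, because $\wh V$ is an integrable
function supported in $\{\ip\xi\theta\geq0\}$. The series
$g=\sum_{n\geq0}fV^n/n!$ converges in $L^2$, so the spectrum of $g$ lies in $H$
as well. By Plancherel's theorem,
\[
\Im\int\overline g\,\partial_\theta g\,dx
=2\pi\int_H\ip\xi\theta\,|\wh g(\xi)|^2d\xi
\geq-2\pi h_K(\theta)\int|g|^2dx.
\]
Since $\overline g\,\partial_\theta g
=e^{2v}(|f|^2\partial_\theta V+\overline f\,\partial_\theta f)$, this reads
\[
\int\bigl(\Lambda_\theta v+2\pi h_K(\theta)\bigr)|f|^2e^{2v}\,dx
+\Im\int e^{2v}\,\overline f\,\partial_\theta f\,dx\geq0.
\]
Now integrate in $\theta$ with respect to $\sigma$. The last term is linear in
$\theta$, so it disappears. The average of $2\pi h_K$ is $\pi\W(K)$, and by
\eqref{Ad} the average of $\Lambda_\theta v$ is $\Lambda v/A_d$. Multiplying by
$A_d$ gives the proposition.
\end{proof}

\section{The sharpness of the bound}

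This section is independent of the proof of Theorem \ref{main}. We use the
products of cosines from \cite[Section 4]{JMV}, taking the frequencies from a
sum of segments instead of choosing them at random.

\begin{proof}[Proof of Theorem \ref{sharp}]
Approximate $K$ by a sum of segments and shrink that sum slightly. Since $K$
has non-empty interior, this gives $Z=\sum_{n=1}^N[-z_n,z_n]\subset K$ with
$A_d\W(Z)>A_d\W(K)-\delta$. After merging parallel segments, we may assume that
the $z_n$ are non-zero and pairwise non-parallel. As
$h_Z(\theta)=\sum_n|\ip{z_n}\theta|$, formula \eqref{Ad} shows that
$A_d\W(Z)=\sum_n2|z_n|$.

Put $f_n(x)=\cos(2\pi\ip x{z_n})$ and $f=\prod_nf_n$. Then $f$ has spectrum in
$Z$, and $f(0)=\|f\|_\infty=1$. The zero set of $f_n$ consists of equally
spaced parallel hyperplanes, and has density $2|z_n|$. For $0<\eps<1/N$ let
\[
\Gamma_n=\{f_n=0\}\cap\bigcap_{m\neq n}\{|f_m|\geq\eps\},\qquad
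\Gamma=\bigcup_{n=1}^N\Gamma_n\subset\{f=0\}.
\]
The $f_n$ are Lipschitz, so the closed sets $\Gamma_n$ are at positive distance
from one another. Thus the part of $\Gamma$ in any sufficiently small ball lies
in one hyperplane, while the part in any unit ball lies in boundedly many.
Hence $\Gamma$ is $\varphi$-regular for some $\varphi$ equal to $1$ near $0$.

On each hyperplane of $\{f_n=0\}$, the condition $|f_m|<\eps$ with $m\neq n$
defines a periodic family of slabs. Its period does not depend on the
hyperplane, and it occupies the proportion $\frac2\pi\arcsin\eps\leq\eps$.
Consequently
\[
\D(\Gamma)\geq(1-N\eps)\sum_{n=1}^N2|z_n|=(1-N\eps)A_d\W(Z),
\]
which exceeds $A_d\W(K)-\delta$ when $\eps$ is small.
\end{proof}

\end{document}
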